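\documentclass[aps,nofootinbib,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Reals}{{\mathbb R}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\pvec}{{\bf p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Maslov indices, traces, and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esterlis, Haggard, Hedeman and Littlejohn expressed the Maslov index at a first-order caustic as the sign of a contraction of Poisson brackets, and as the integral of a singular differential form. We obtain both expressions from one application of Cramer's rule to the trace of an inverse Hessian. The argument differentiates no eigenvalue or eigenvector, takes no complex limit, and is the same whether or not position and momentum caustics coincide. An elementary identity among signatures then shows that the form is closed and gives its behavior under linear canonical transformations. Central force motion serves as an example.
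\end{abstract}

\maketitle

\emph{Introduction.}---A semiclassical wave function changes phase by a multiple of $\pi/2$ at a caustic, and the Maslov index keeps count of these multiples \cite{MF,Arnold}. The count fixes the interference between branches and the constants in quantization rules. Esterlis, Haggard, Hedeman and Littlejohn \cite{EHHL} showed how to find it from Poisson brackets. They also wrote it as the integral of a singular one-form, and described how that form depends on the canonical coordinates.

Here we give a short proof of these results. The idea is to examine the inverse of Maslov's Hessian. At a first-order caustic just one eigenvalue of the Hessian vanishes, so its sign nearby is that of the trace of the inverse. Cramer's rule evaluates this trace, and at the caustic its numerator is a multiple of a sum of squares. The local formula and the singular form both follow at once.

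In \cite{EHHL} the local formula is derived by differentiating an eigenvalue and its eigenvector, assuming that no momentum caustic is present. The extension to coincident caustics and the multidimensional transformation law are stated without proof, and the singular form is attributed to a limit of coherent state representations. Complete proofs can be assembled from the general theory. The local expression is, up to sign, the crossing form of Robbin and Salamon \cite{RS}, whose index is then identified with a jump of signature. The index can also be obtained from the phase of a complex determinant \cite{Arnold,DMN,CM}. Neither construction is needed below.

Several of our ingredients have precedents. Arnold \cite{Arnold} orients the caustic by the sign of one derivative $\partial x_k/\partial p_k$, and signs of Jacobians are compared in the same spirit in \cite{DSTT}. Beck and Malham \cite{BM} and McCauley \cite{McCauley} read the index from the divergent eigenvalues of the Hessian of the action; McCauley uses Cramer's rule to construct analytic eigenvectors, which he then differentiates. The numerator and denominator of the trace of that Hessian are essentially the pair of functions used in \cite{BCCJM} to define a generalized index. The rank-one cofactor matrix appears in \cite{EHHL}, and for the Conley--Zehnder index in \cite{Hsiao}. Our signature identity is a case of the cocycle relation for the H\"ormander--Kashiwara index \cite{Hormander,CLM}. What we add is the direct route, through the trace, from Maslov's definition to both formulas in all mixed representations.

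Phase space is $\Reals^{2n}$, with canonical coordinates $(\xvec,\pvec)$. For a real symmetric matrix, $\sgn$ counts positive eigenvalues as $+1$, negative ones as $-1$, and zero ones as $0$. The symbol $\Delta$ denotes a final value minus an initial one.

\emph{Derivation and Results.}---Let $L$ be a level set of smooth functions $H_1,\ldots,H_n$. We assume that on $L$ their differentials are independent and their mutual Poisson brackets vanish; nothing is assumed off $L$. Following \cite{EHHL}, put $E_{ij}=\{x_i,H_j\}=\partial H_j/\partial p_i$ and $F_{ij}=\{p_i,H_j\}=-\partial H_j/\partial x_i$. The two assumptions read
\begin{equation}
\ker E\cap\ker F=\{0\},\qquad E^TF=F^TE,
\label{frame}
\end{equation}
and the tangent vectors to $L$ are $(d\xvec,d\pvec)=(Ew,Fw)$, $w\in\Reals^n$. The caustic is the set $\det E=0$, and a point of it is of first order if $\dim\ker E=1$. The cofactor matrix $C$ of $E$ satisfies
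\[
EC^T=C^TE=(\det E)\one,\qquad d\det E=\tr(C^TdE).
\]
We call a passage of a $C^1$ path through the caustic \emph{regular} if $d(\det E)/dt\ne0$. This can happen only at first-order points, since $C=0$ at the others.

We take Maslov's rule \cite{MF} as the definition of the index. Near a caustic point $z$, split the indices into sets $I$ and $J$ such that $(x_I,p_J)$ are coordinates on $L$. Fourier transformation in $x_J$ replaces the action $S$ by the smooth function $S-x_J\cdot p_J$, whose Hessian in $p_J$ is $-W$, where
\[
W=\left(\frac{\partial x_J}{\partial p_J}\right)_{x_I}.
\]
Thus $W$ is continuous and symmetric. Along a short path through $z$ with ends off the caustic, the wave function acquires the factor $e^{-im\pi/2}$, with
\begin{equation}
m=\tfrac12\,\Delta\sgn W.
\label{rule}
\end{equation}
The derivation in \cite{EHHL} uses (\ref{rule}) with $I$ empty, which requires $\det F\ne0$ and gives $W=EF^{-1}$. We allow any valid splitting, and do not assume that different splittings agree.

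Let $z$ be of first order, let $v$ span $\ker E$ there, and put $u=Fv$. By (\ref{frame}), $u\ne0$ and $u^TE=(Ev)^TF=0$. At $z$ the nonzero matrix $C^T$ is annihilated by $E$ on both sides, so $C^T=c\,vu^T$ for a number $c\ne0$. Hence, at $z$,
\begin{equation}
FC^T=c\,uu^T,\qquad d\det E=c\,u^TdE\,v.
\label{rankone}
\end{equation}

The null vectors of $W$ are the components $dp_J$ of the tangent vectors with $d\xvec=0$. So $W$ is invertible off the caustic, and at $z$ its kernel is spanned by $u_J\ne0$. Off the caustic, $W^{-1}=(\partial p_J/\partial x_J)_{x_I}$ is a diagonal block of $\partial\pvec/\partial\xvec=FE^{-1}$, and Cramer's rule gives
\begin{equation}
\tr W^{-1}=\frac{1}{\det E}\sum_{j\in J}(FC^T)_{jj}.
\label{trace}
\end{equation}
By (\ref{rankone}) the sum equals $c\,|u_J|^2$ at $z$, so it has the sign of $c$ nearby.

As we approach $z$, one eigenvalue $\lambda$ of $W$ tends to zero and the others stay away from zero. The others therefore keep their signs, while $1/\lambda$ dominates $\tr W^{-1}$. Near $z$ and off the caustic, we conclude that
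\begin{equation}
\sgn W={\rm const}+\sgn(c\det E).
\label{key}
\end{equation}
Along a path through $z$, (\ref{rankone}) shows that $c\det E$ has derivative $c^2\,u^T\dot Ev$ at $z$. Together with (\ref{rule}) and (\ref{key}), this proves the main result of \cite{EHHL}: \emph{a passage through a first-order caustic point is regular exactly when $u^T\dot Ev\ne0$, and then}
\begin{equation}
m=\sgn u^T\dot Ev,
\label{local}
\end{equation}
\emph{whatever the rank of $F$ and whichever splitting is used.}

A valid splitting always exists at $z$: take $J=\{k\}$ with $u_k\ne0$. Indeed, tangent vectors at $z$ obey $u\cdot d\xvec=0$, so one with $dx_I=0$ has $d\xvec=0$. It is then a multiple of $(0,u)$, and vanishes if $dp_k=0$. For this splitting $W$ is a number, and even the step about eigenvalues drops out.

To use (\ref{local}) one need not know $F$. The definitions give $\sum_iv_i\,dH_i=(Ev)\cdot d\pvec-(Fv)\cdot d\xvec$, so at $z$
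\begin{equation}
\sum_iv_i\,dH_i=-\sum_iu_i\,dx_i,
\label{findu}
\end{equation}
an equation between covectors on phase space that determines $u$. On an orbit of $H_n$ we have $\dot E=\{E,H_n\}$, and (\ref{local}) becomes $m=\sgn u^T\{E,H_n\}v$.

Planar central force motion illustrates the coincident case. Take $H_1=|\pvec|^2/2M+V(r)$ and $H_2=x_1p_2-x_2p_1$, with $r=|\xvec|>0$. Then $\det E=\xvec\cdot\pvec/M$ and $\det F=-V'\,\xvec\cdot\pvec/r$, so every position caustic is also a momentum caustic. At a radial turning point, choose axes with $\xvec=(r,0)$ and $\pvec=(0,p)$. We may take $v=(r,-p/M)$, and (\ref{findu}) gives $u=(p^2/M-rV',0)$. Along the flow of $H_1$ the first row of $\dot E$ is $(-V'/M,-p/M)$. Thus $u^T\dot Ev=|u|^2/M$ and $m=1$. When $V'>0$ the signature of $F^TE$ is zero on both sides of the caustic, so the eigenvalue count of \cite{EHHL} could not simply be carried over to this case.

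We turn to the global results. Call a $C^1$ path $\gamma$ on $L$ regular if its ends are off the caustic and all its passages are regular. There are then finitely many passages, and the index of $\gamma$ is the sum of theirs. By (\ref{rankone}), $\tr(C^TF)=c\,|u|^2$ at a first-order point; it is nonzero and has the sign of $c$. So (\ref{key}) also says that each passage contributes $\sgn\tr(C^TF)$ times the sign of $d(\det E)/dt$. In other words, \emph{the index of a regular path is $\int_\gamma\mu$, where}
\begin{equation}
\mu=\sgn\tr(C^TF)\,\delta(\det E)\,\tr(C^TdE).
\label{form}
\end{equation}
This is the singular form of \cite{EHHL}. Its first factor now has a plain meaning, since $\tr(C^TF)/\det E=\nabla^2S$: the index is $+1$ when the Laplacian of the action jumps from $-\infty$ to $+\infty$.

To see that $\mu$ is closed we exhibit local primitives. For a constant symmetric matrix $G$, the canonical shear $\pvec\to\pvec+G\xvec$ replaces $F$ by $F_G=F+GE$ and leaves $E$, $v$ and $u$ unchanged. Put
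\[
k_G=\tfrac12\sgn(E^TF_G),\qquad U_G=\{\det F_G\ne0\}\subset L.
\]
On $U_G$ the matrix $E^TF_G$ is congruent to $EF_G^{-1}$, which is $W$ for the sheared manifold with $I$ empty. By (\ref{local}), therefore, $k_G$ jumps by $m$ at each regular passage in $U_G$, and it is locally constant there off the caustic. That is, $\mu=dk_G$ on $U_G$.

Given $G$, every point of $L$ lies in $U_{G+s\one}$ for all but finitely many real $s$. This is because the polynomial $\det(F_G+sE)$ does not vanish at $s=i$: by (\ref{frame}),
\begin{equation}
(F_G+iE)^\dagger(F_G+iE)=F_G^TF_G+E^TE>0.
\label{cover}
\end{equation}

One identity compares all these primitives. Let $P$ and $Q$ be real $n\times n$ matrices with $P^TQ$ symmetric and $R=P+Q$ invertible. Then $R^TP$ is symmetric, and hence so is $N=PR^{-1}$. The matrices $P^TQ$, $P^TR$ and $Q^TR$ are congruent to $N(\one-N)$, $N$ and $\one-N$. Every real number $\nu$ satisfies $\sgn[\nu(1-\nu)]=\sgn\nu+\sgn(1-\nu)-1$, and summing over the eigenvalues of $N$ gives
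\begin{equation}
\sgn P^TQ=\sgn P^TR+\sgn Q^TR-n.
\label{three}
\end{equation}

Suppose $\tilde G-G=\Gamma^2$ with $\Gamma$ symmetric and positive definite. Take $P=\Gamma E$ and $Q=\Gamma^{-1}F_G$, so that $R=\Gamma^{-1}F_{\tilde G}$. On $U_G\cap U_{\tilde G}$, (\ref{three}) gives $2(k_G-k_{\tilde G})=\sgn Q^TR-n$. This is locally constant, even at caustics of higher order, because $Q^TR$ is continuous and invertible. Near a given point any two shears can be compared in this way with $s\one$ for large $s$. So any two primitives differ by a locally constant function on the overlap of their sets $U_G$.

Now cut any continuous path into arcs, each lying in some $U_G$, and add the increments of the corresponding $k_G$. The total is independent of the choices. It equals $\int_\gamma\mu$ for regular paths, and we use it to define the integral for all others. It vanishes on a loop inside one $U_G$, and any homotopy can be cut into small squares bounded by such loops. Thus \emph{$\mu$ is closed, and $\int_\gamma\mu$ is unchanged by deformations of $\gamma$ in $L$ with fixed ends.} The form need not be exact. For bound motion in our example, one radial period closed up by a rotation gives $\oint\mu=2$.

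Finally, consider a linear canonical transformation with upper blocks $A$, $B$ and lower right block $D$. Suppose first that $B$ is invertible. The symplectic conditions say that $B^{-1}A$ and $DB^{-1}$ are symmetric and that $\pvec'=DB^{-1}\xvec'-B^{-T}\xvec$. The pair $(E,F)$ transforms like $(\xvec,\pvec)$, so
\[
E'=AE+BF,\qquad F'=DB^{-1}E'-B^{-T}E.
\]
Given a point of $L$, choose $s>0$ so that it lies in $U_G$ with $G=B^{-1}A+s\one$. Take $P=sE$ and $Q=B^{-1}E'$, so that $R=F_G$. Eliminating $E$ with the formula for $F'$, we find
\[
B^{-T}R=-sF'_{G'},\qquad G'=-DB^{-1}-(sBB^T)^{-1}.
\]
Hence $U_G=U'_{G'}$ and $Q^TR=-sE'^TF'_{G'}$. On this set (\ref{three}) becomes $\frac12\sgn(E^TB^{-1}E')=k_G-k'_{G'}-n/2$. Taking increments, we obtain \emph{the transformation law}
\begin{equation}
\mu-\mu'=dK,\qquad K=\tfrac12\sgn(E^TB^{-1}E'),
\label{law}
\end{equation}
\emph{along every path, whether or not the two caustics meet.}

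If $B=0$, then $E'=AE$ and $F'=A^{-T}F_{G_0}$ for some symmetric $G_0$. Each $k'_{G'}$ is then $k_G$ with $G=G_0+A^TG'A$, on the same set, and so $\mu'=\mu$. For general $B$, pass through the coordinates $(\xvec+s\pvec,\pvec)$. The two steps have upper right blocks $s\one$ and $B-sA$. The pair $(A^T,B^T)$ satisfies (\ref{frame}), so by the argument of (\ref{cover}) both blocks are invertible for suitable $s$. Applying (\ref{law}) twice shows that $\mu-\mu'$ is again exact. In every case $\oint\mu$ is the same in both coordinate systems.

Like those of \cite{EHHL}, the explicit formulas (\ref{local}) and (\ref{form}) concern first-order caustics; for crossing formulas of higher order see \cite{RS}. Their proof has used only Cramer's rule, the derivative of a determinant, and the continuity of eigenvalues. Closedness and the transformation law have required in addition Sylvester's law of inertia, in the form (\ref{three}).

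\begin{thebibliography}{13}

\bibitem{MF}
V.~P.~Maslov and M.~V.~Fedoriuk, {\em Semi-Classical Approximation in Quantum Mechanics}, Reidel (Boston, 1981).

\bibitem{Arnold}
V.~I.~Arnold, {\em Funct. Anal. Appl.} {\bf 1} (1967) 1.

\bibitem{EHHL}
I.~Esterlis, H.~M.~Haggard, A.~Hedeman and R.~G.~Littlejohn, {\em EPL} {\bf 106} (2014) 50002; arXiv:1402.0786.

\bibitem{RS}
J.~Robbin and D.~Salamon, {\em Topology} {\bf 32} (1993) 827.

\bibitem{DMN}
S.~Yu.~Dobrokhotov, G.~Makrakis and V.~E.~Nazaikinskii, arXiv:1307.2292.

\bibitem{CM}
S.~E.~Cappell and E.~Y.~Miller, arXiv:2609.03061.

\bibitem{DSTT}
S.~Dobrokhotov, S.~Sekerzh-Zenkovich, B.~Tirozzi and T.~Tudorovskiy, arXiv:math-ph/0601001.

\bibitem{BM}
M.~Beck and S.~J.~A.~Malham, arXiv:1310.1821.

\bibitem{McCauley}
T.~McCauley, arXiv:1510.03736.

\bibitem{BCCJM}
T.~J.~Baird, P.~Cornwell, G.~Cox, C.~Jones and R.~Marangell, arXiv:2006.14517.

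\bibitem{Hsiao}
F.-Y.~Hsiao, arXiv:2612.03274, Lemma 4.1.

\bibitem{Hormander}
L.~H\"ormander, {\em Acta Math.} {\bf 127} (1971) 79.

\bibitem{CLM}
S.~E.~Cappell, R.~Lee and E.~Y.~Miller, {\em Comm. Pure Appl. Math.} {\bf 47} (1994) 121.

\end{thebibliography}
\end{document}
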